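\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mcal}{\mathcal}
\newcommand{\id}{\mathrm{id}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Effb}{\overline{\mathrm{Eff}}}
\DeclareMathOperator{\Movb}{\overline{\mathrm{Mov}}}
\DeclareMathOperator{\B}{Big}
\DeclareMathOperator{\Bs}{Bs}

\begin{document}
\title[The Cone conjecture in Picard number two]{On the Cone conjecture in Picard number two, without minimal models}
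\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazi\'c and Peternell proved the Cone conjecture for Calabi-Yau manifolds of Picard number two with infinitely many birational automorphisms, and a weak form of it when there are finitely many. We give a short proof, in which one construction yields the fundamental domain in every case. The only deep input is Nadel's vanishing theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Morrison and Kawamata predicted that the effective nef and movable cones of a Calabi-Yau manifold are rational polyhedral up to symmetry. Here a \emph{Calabi-Yau manifold} is a complex projective manifold $X$ with $K_X\sim0$ and $H^1(X,\OO_X)=0$. Write $\mcal A(X)$ and $\mcal B(X)$ for the images of $\Aut(X)$ and $\Bir(X)$ in $\GL(N^1(X))$, and let $(G,C)$ stand for either of the pairs
\begin{equation}\label{eq:pairs}
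\big(\mcal A(X),\Nef(X)\big),\qquad\big(\mcal B(X),\Movb(X)\big).
\end{equation}
The Cone conjecture is the following statement.

\begin{con}\label{con:strong}
For both pairs $(G,C)$ there is a closed rational polyhedral cone $\Pi$ such that
$$C\cap\Eff(X)=\bigcup_{g\in G}g\Pi,$$
and such that $\Pi$ and $g\Pi$ have disjoint interiors for $g\neq\id$.
\end{con}

In the weak Cone conjecture of \cite{LP13}, the domain may omit parts of its boundary, and rationality is required only where two translates meet; see also Remark \ref{rem:closed}.

\begin{con}\label{con:weak}
For both pairs $(G,C)$ there is a polyhedral cone $\Pi$, not necessarily closed, such that $C\cap\Eff(X)=\bigcup_{g\in G}g\Pi$, and such that $\Pi\cap g\Pi$ lies in a rational hyperplane for $g\neq\id$. In particular, $\Pi$ and $g\Pi$ then have disjoint interiors.
\end{con}

Building on work of Oguiso \cite{Og14}, Lazi\'c and Peternell obtained the two theorems below \cite[Theorems 1.3 and 1.4]{LP13}. The aim of this note is a simpler proof of the second, their main result. The first is proved along the way.

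\begin{thm}\label{thm:groups}
On a Calabi-Yau manifold $X$ with $\rho(X)=2$, each of the groups $\mcal A(X)$ and $\mcal B(X)$ is infinite as soon as it has more than two elements.
\end{thm}

\begin{thm}\label{thm:main}
A Calabi-Yau manifold $X$ with $\rho(X)=2$ satisfies
\begin{enumerate}
\item Conjecture \ref{con:weak} when $\Bir(X)$ is finite,
\item Conjecture \ref{con:strong} when $\Bir(X)$ is infinite.
\end{enumerate}
\end{thm}

The proof in \cite{LP13}, and Zhang's streamlined extension of it to klt pairs \cite{Zh14}, use that both $\Nef(X)$ and $\Movb(X)$ are locally rational polyhedral inside the big cone. For the movable cone this rests on finite generation or on the existence of minimal models \cite{BCHM}. They also determine the structure of the groups, and construct a domain separately in the finite, the cyclic and the dihedral case.

Here we need no structure theorem for the movable cone and no classification of the groups. The big rays form a real line on which $\mcal B(X)$ acts by isometries. The rays closest to a given point $h$ of an orbit form a fundamental domain, and its walls are rational because they are spanned by classes $h+gh$. Intersecting this domain with $C\cap\Eff(X)$ gives $\Pi$ in all cases. One further fact is needed, when $\Aut(X)$ is finite and $\Bir(X)$ is not: a big boundary ray of the nef cone is rational. This is due to Kawamata \cite[Theorem 5.7]{Kaw88}, and we prove it directly from Nadel vanishing.

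Several ingredients are borrowed. Dirichlet domains are a standard tool for the Cone conjecture \cite{To10,Lo14}, although none of their general theory is used here. Zhang \cite{Zh14} already describes the action through the boundary of the pseudo-effective cone, and the functions $uv$ and $u/v$ of Section \ref{sec:groups} appear in \cite{Le22,HS21}. That a rational boundary ray forces the group to be finite is an observation of \cite{Og14,Zh14}. The classes $h+gh$ and the overlap argument in our last step come from \cite[Theorem 4.5, Proposition 3.8]{LP13}. The proof of Proposition \ref{pro:rational} is a pared-down form of the proof of the Rationality theorem \cite[\S3.4]{KM98}; like Fujino's version \cite[\S15]{Fu11}, it avoids the Non-vanishing theorem.

\section{Preliminaries}

This section fixes the notation and recalls two standard results.

Let $X$ be a Calabi-Yau manifold of dimension $n$. By $N^1(X)$ we mean the lattice of divisors modulo numerical equivalence; its elements are the \emph{integral} classes. The convex cone $\Eff(X)\subseteq N^1(X)_\R$ is generated by the effective divisors, and $\Movb(X)$ is the closed convex cone generated by the effective divisors whose linear system has no fixed component. We have
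$$\Nef(X)\subseteq\Movb(X)\subseteq\Effb(X),$$
and $\Effb(X)$ contains no line. The interior of $\Nef(X)$ is the ample cone $\Amp(X)$, and the interior of $\Effb(X)$ is the big cone $\B(X)\subseteq\Eff(X)$.

Since $K_X\sim0$, each $g\in\Bir(X)$ is an isomorphism in codimension one. Hence $g^*$ is an automorphism of $N^1(X)$ preserving $\Eff(X)$ and $\Movb(X)$, and it preserves $\Nef(X)$ if $g\in\Aut(X)$. For the next lemma, cf.\ \cite[Lemma 1.5]{Kaw97} and \cite[Proposition 2.4]{Og14}.

\begin{lem}\label{lem:standard}
Let $X$ be a Calabi-Yau manifold.
\begin{enumerate}
\item If $g\in\Bir(X)$, and if $H$ and $g^*H$ are ample divisors, then $g\in\Aut(X)$.
\item If $\Bir(X)$ is infinite, then so is $\mcal B(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the map $g$ identifies the section rings of $H$ and $g^*H$, and it agrees with the resulting isomorphism between their $\mathrm{Proj}$'s.

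For (2), we show that the kernel of the action on $N^1(X)$ is finite. It lies in $\Aut(X)$ by (1). As $H^1(X,\OO_X)=0$, the numerically trivial line bundles form a finite group, so the kernel fixes some very ample line bundle. The stabiliser of that bundle is a linear algebraic group, and it is finite because
$$h^0(T_X)=h^0(\Omega_X^{n-1})=h^{n-1}(\OO_X)=h^1(\OO_X)=0.\qedhere$$
\end{proof}

Let $D$ be an effective divisor whose base locus $\Bs|D|$ is non-empty; base loci are always taken as sets. Choose a log resolution $\mu\colon Y\to X$ of $|D|$, and let $F$ be the fixed part of $\mu^*|D|$. The multiplier ideals of $|D|$ are
$$\mcal J_s=\mu_*\OO_Y\big(K_{Y/X}-\lfloor sF\rfloor\big)\subseteq\OO_X,\qquad s>0.$$
The \emph{log canonical threshold} $c$ is the least $s$ for which $K_{Y/X}-\lfloor sF\rfloor$ has a negative coefficient. It is a positive rational number, and $\mcal J_s=\OO_X$ for $s<c$. For $s=c$ all negative coefficients equal $-1$, so $\mcal J_c$ is the ideal of a non-empty \emph{reduced} subscheme $Z\subseteq\Bs|D|$. Since $K_X\sim0$, Nadel's theorem for linear systems \cite[\S9.4]{La04} reads as follows.

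\begin{thm}\label{thm:Nadel}
If $L$ is a divisor and $s>0$ is a rational number such that $L-sD$ is ample, then $H^i\big(X,\OO_X(L)\otimes\mcal J_s\big)=0$ for all $i>0$.
\end{thm}

\section{The action of $\Aut(X)$ and $\Bir(X)$}\label{sec:groups}

In this section we realise $\mcal B(X)$ as a group of isometries of the real line.

\begin{nt}
From now on $X$ is a Calabi-Yau manifold with $\rho(X)=2$. We choose real linear coordinates $(u,v)$ on $N^1(X)_\R$ in which $\Effb(X)$ is the quadrant $u,v\geq0$. The function
$$t\colon\B(X)\to\R,\qquad t(u,v)=\log(u/v),$$
identifies the set of big rays with $\R$.
\end{nt}

An element of $\mcal B(X)$ maps the quadrant onto itself and has determinant $\pm1$. It therefore has one of the forms
\begin{equation}\label{eq:forms}
(u,v)\mapsto(\lambda u,\lambda^{-1}v),\qquad(u,v)\mapsto(\lambda v,\lambda^{-1}u),
\end{equation}
with $\lambda>0$. The first acts on $\R$ as the translation $t\mapsto t+2\log\lambda$, and the second as the reflection $t\mapsto-t+2\log\lambda$. Thus $\mcal B(X)$ preserves the product $uv$, and acts faithfully on $\R$ by isometries.

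\begin{lem}\label{lem:translation}
If a subgroup $G\subseteq\mcal B(X)$ has more than two elements, then it contains a non-trivial translation, and $\Eff(X)=\B(X)\cup\{0\}$. In particular, Theorem \ref{thm:groups} holds.
\end{lem}

\begin{proof}
The product of two distinct reflections is a non-trivial translation, so $G$ contains such a translation $f$. If $x$ lies on a coordinate axis, then by \eqref{eq:forms} the classes $f^kx$ tend to $0$ as $k\to\infty$ or as $k\to-\infty$. This is impossible for a non-zero element of a lattice. Hence all non-zero integral classes in $\Eff(X)$ are big, and these classes generate $\Eff(X)$.
\end{proof}

\begin{lem}\label{lem:orbit}
Let $h$ be an integral big class.
\begin{enumerate}
\item The $\mcal B(X)$-orbit of $t(h)$ is locally finite in $\R$.
\item For $g\in\mcal B(X)$, the midpoint of $t(h)$ and $t(gh)$ is $t(h+gh)$.
\end{enumerate}
\end{lem}

\begin{proof}
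The classes $gh$ are lattice points on one branch of a hyperbola $uv=q$, and $t$ maps this branch homeomorphically onto $\R$. This gives (1). For (2), any two points $(u,v)$ and $(u',v')$ of the branch satisfy
$$\frac{u+u'}{v+v'}=\frac{uu'}{q}=\sqrt{\frac uv\cdot\frac{u'}{v'}}.\qedhere$$
\end{proof}

\section{Fundamental domains in $\Nef(X)$ and $\Movb(X)$}

\begin{pro}\label{pro:domain}
For every subgroup $G\subseteq\mcal B(X)$ there is a closed two-dimensional polyhedral cone $P\subseteq\Effb(X)$ such that:
\begin{enumerate}
\item the cones $gP$, for $g\in G$, cover $\Eff(X)$;
\item $P\cap gP$ lies in a rational line for $g\in G\setminus\{\id\}$;
\item every big boundary ray of $P$ is rational, and both boundary rays are big if $G$ is infinite.
\end{enumerate}
\end{pro}

\begin{proof}
The centre of a reflection is the midpoint of any point and its image. So by Lemma \ref{lem:orbit}(1), the centres of the reflections in $G$ form a locally finite set. As rational rays are dense, there is an integral ample class $h$ such that $p=t(h)$ has trivial stabiliser in $G$. Set
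$$\Delta=\big\{s\in\R : |s-p|\leq|s-gp|\text{ for all }g\in G\big\},$$
and let $P$ be the closure of $t^{-1}(\Delta)$ in $N^1(X)_\R$.

Since the orbit $Gp$ is locally finite, each real number has a nearest point in it. Thus the sets $g\Delta$ cover $\R$, and the cones $gP$ cover $\B(X)\cup\{0\}$. If $G$ is infinite, this is (1) by Lemma \ref{lem:translation}. If $G$ is finite, the union of the $gP$ is closed, hence equals $\Effb(X)$.

The set $\Delta$ is a closed interval. On each side of $p$ it reaches halfway to the next point $gp$ of the orbit, or to infinity if there is none. By Lemma \ref{lem:orbit}(2), a big boundary ray of $P$ is therefore spanned by an integral class $h+gh$. If $G$ is infinite, it contains a non-trivial translation, so $\Delta$ is bounded. This proves (3).

For $g\neq\id$ we have $gp\neq p$, so the intervals $\Delta$ and $g\Delta$ can meet only in the midpoint of $p$ and $gp$. In particular they are not unbounded in the same direction, so $P$ and $gP$ do not share a boundary ray of $\Effb(X)$. Hence $P\cap gP\subseteq\R(h+gh)$, which is (2).
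\end{proof}

The next result is Kawamata's. It follows at once from the Rationality theorem \cite[Theorem 3.5]{KM98} for a pair $(X,\varepsilon D)$, with $D$ as below and $\varepsilon$ small. We prove it in order to keep the argument self-contained.

\begin{pro}\label{pro:rational}
If $x$ is a big class on the boundary of $\Nef(X)$, then the ray $\R_+x$ is rational.
\end{pro}

\begin{proof}
Let $\varphi$ be a linear form which vanishes at $x$ and is negative on $\Amp(X)$. As $x$ is big, there are effective divisors $D$ with $\varphi(D)>0$. Since $X$ is noetherian, we may choose one for which $\Bs|D|$ is minimal under inclusion. This base locus is non-empty because $D$ is not nef. Let $c$ and $Z$ be as in Section 2.

The class $x-\varepsilon D$ is ample for all small $\varepsilon>0$. Hence there is $b_0>0$ such that $L-\frac c2D$ and $L-cD$ are ample for every divisor $L$ with class in the half-strip
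$$S=\{aD+bx : 0<a<c/2,\ b>b_0\}.$$
Fix such an $L$. For $k$ sufficiently divisible, $kL$ is the sum of $kcD$ and a very ample divisor, so $\Bs|kL|\subseteq\Bs|D|$. Since $\varphi(kL)>0$, minimality gives
$$Z\subseteq\Bs|D|=\Bs|kL|\subseteq\Bs|L|.$$
As $Z$ is reduced, the sheaves $\OO_X(L)$ and $\OO_X(L)\otimes\mcal J_c$ have the same global sections. Neither has higher cohomology, by Theorem \ref{thm:Nadel} with $s=c/2$ and $s=c$. Therefore
$$\chi\big(\OO_Z(L)\big)=\chi\big(\OO_X(L)\big)-\chi\big(\OO_X(L)\otimes\mcal J_c\big)=0.$$

By Riemann-Roch, $L\mapsto\chi(\OO_Z(L))$ is given by a polynomial $\Phi$ of degree at most $n$ on $N^1(X)_\R$. We have $\Phi\neq0$, since on the multiples of an ample divisor it is the Hilbert polynomial of $Z\neq\emptyset$.

Suppose that $\R_+x$ is irrational. The positive multiples of an irrational number are dense modulo $1$, so $S$ contains infinitely many integral classes $y=aD+bx$ with $a<c/(2n+2)$. They span infinitely many lines, because a line through the origin meets $S$ in a bounded set. For each such $y$, the classes $y,2y,\dots,(n+1)y$ lie in $S$ and so are zeros of $\Phi$. Thus $\Phi$ vanishes on infinitely many lines $\R y$, a contradiction.
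\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(G,C)$ be one of the pairs \eqref{eq:pairs}, take $P$ from Proposition \ref{pro:domain}, and put
$$\Pi=P\cap C\cap\Eff(X).$$
This is the polyhedral cone $P\cap C$ with its non-effective boundary rays, if any, removed. The cone $C\cap\Eff(X)$ is $G$-invariant, so by Proposition \ref{pro:domain} it is the union of the $g\Pi$, and $\Pi\cap g\Pi$ lies in a rational line for $g\neq\id$. This proves Conjecture \ref{con:weak} for $X$, and hence (1).

Now let $\Bir(X)$ be infinite. It remains to check that $\Pi$ is closed and rational. The group $\mcal B(X)$ is infinite by Lemma \ref{lem:standard}(2). The interior of $C$ is $t^{-1}(I)$ for a non-empty, open, $G$-invariant interval $I\subseteq\R$.

If $G$ is infinite, then $I$ is invariant under a non-trivial translation, so $I=\R$. By Proposition \ref{pro:domain}(3), the cone $P$ is spanned by two integral big classes. It therefore lies in $C\cap\Eff(X)$, and $\Pi=P$.

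If $G$ is finite, then $G=\mcal A(X)$ and $C=\Nef(X)$. Pick a non-trivial translation $f\in\mcal B(X)$. It is not in $\mcal A(X)$, so by Lemma \ref{lem:standard}(1) the open set $I\cap f^{-1}I$ contains no rational ray, and is thus empty. An unbounded interval meets all its translates, so $I$ is bounded. Both boundary rays of $\Nef(X)$ are therefore big, and they are rational by Proposition \ref{pro:rational}. It follows that $\Pi=P\cap\Nef(X)$. Each boundary ray of this closed cone is a boundary ray of $\Nef(X)$ or a big boundary ray of $P$, hence is rational.
\end{proof}

\begin{rem}\label{rem:closed}
When $G$ is finite, the cones $gP$ cover $\Effb(X)$, so the closed polyhedral cone $P\cap C$ is a weak fundamental domain for $G$ on all of $C$. This is the form in which part (1) is established in \cite[Proposition 4.1]{LP13}. Neither that argument nor ours shows that the boundary rays of $C$ are effective, which is why $\Pi$ is not required to be closed in Conjecture \ref{con:weak}.
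\end{rem}

\end{document}
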